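# Elementary mechanisms in amorphous silicon: an exact topological study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of amorphous silicon find thousands of topologically distinct activated events. We prove that, in a large network obeying three local conditions, every event is a sequence of three elementary ones: the Wooten-Winer-Weaire bond exchange, the hop of a coordination defect to a neighbor, and the breaking or making of a bond. The sequence needs neither small rings nor bonds that grow with the system size. Bond exchange conserves three parities, so that defect-free periodic networks fall into exactly eight mutually inaccessible classes, which merge as soon as coordination defects are present. The number of exchanges needed for a perfect event equals, up to constant factors, the least area spanned by its changed bonds.

## I. INTRODUCTION

Amorphous silicon ages, and its atoms diffuse, through rare rearrangements of its bonds. A microscopic theory of these processes needs a list of the possible rearrangements, and such a list has proved hard to draw up.

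Using the activation-relaxation technique, Barkema and Mousseau sorted events into *perfect* events, in which every atom keeps its coordination, *conserved* events, in which defects move, and *creation/annihilation* events [1,2]. The first class is dominated by the bond exchange of Wooten, Winer and Weaire (WWW) [3] and its variants. The second contained hundreds of mechanisms, and 447 of its 1148 low-barrier events could not be labeled. The third was left unclassified [2]. A larger survey found more than 2000 types of events [4]. More recently, two thirds of the two-level systems in *a*-Si were identified as defect hops or bond exchanges, with the rest too diverse for a useful classification [5].

The closest exact results come from graph theory, where the bond exchange is called a flip. Flips connect all connected regular graphs of given size and degree [6], and their mixing has been studied for regular and irregular graphs [7,8]. These results concern abstract graphs. They allow triangles, put no limit on the length of a bond, and do not record how a network winds around a periodic cell.

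This article gives a complete classification with these three features included. We show that the mechanisms already known to be common generate all the others. We also find the only obstruction, and determine how many steps a perfect event requires. The obstruction is a parity of the kind familiar from dimer models [9]. Its conservation is easy to prove. The main task is to exclude further invariants, which do exist for the simplest moves of three-dimensional dimers [10]. All results are topological, and we compute no energy barriers.

Section II defines the networks and develops the method of decomposition. Section III applies it to the parity, to the size of events and to their classification, and ends with a separate treatment of small cells.

## II. METHOD OF DECOMPOSITION OF EVENTS

### A. networks and elementary events

A network consists of $N$ labeled atoms in a periodic cube of side $L$, together with a list of bonds. Each atom has coordination 3, 4 or 5, and the 3-fold and 5-fold atoms are the defects. A ring is a closed path of bonds that repeats no atom, a double bond counting as a ring of length two.

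We fix an integer $g\ge3$ and call a network *allowed* if it has no ring shorter than $g$. The original WWW algorithm has $g=5$ [3], while later versions admit four-membered rings [11].

In the labels of Ref. [2], the elementary events are:

- *Exchange* (*abacbd*). Atoms $a$ and $b$ are bonded, and bonds $ac$, $bd$ are replaced by $ad$, $bc$.
- *Hop* (*abc*). Atoms $a$ and $c$ are bonded, $a$ has one more bond than $c$, and bond $ab$ is replaced by $bc$.
- *Break* (*ab*). One bond is removed or, in reverse, added.

The reverse of each event is of the same type.

The ring rule can freeze a network. For $g=6$ diamond is allowed, but every exchange shortens one of its hexagons to a pentagon. Some local freedom must therefore be assumed.

Let $a$ be a 4-fold atom with neighbors $x,y,c,d$. Its *zone* $Z$ consists of $a$ and the atoms that can be reached from $x$ or $y$ in at most $g-3$ steps without passing through $a$. In an allowed network, $c$ and $d$ lie outside $Z$. We call $a$ *mobile* if, for some naming of its neighbors,

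1. no ring of length $g$ contains both $ac$ and $ad$, and
2. in the periodically repeated network, an infinite self-avoiding path starts at $c$ and avoids this one copy of $Z$.

**Lemma 1.** *If the repeated network is connected, a 4-fold atom on no ring of length $\max(g,2g-4)$ or less is mobile.*

*Proof.* An infinite connected graph of bounded degree contains an infinite path $a,c_1,c_2,\dots$ with $c_k$ at graph distance $k$ from $a$. Take $c=c_1$. If $c_k\in Z$, then $k\le g-2$, and $c$ is joined to $x$ or $y$ in at most $(k-1)+(g-3)$ steps avoiding $a$. This puts $a$ on a ring of length at most $2g-4$. ∎

For $g=4$, every 4-fold atom that is not on a four-membered ring is thus mobile. For $g=5$, every atom of diamond is mobile. Indeed, a zigzag chain from $a$ through $c$ is the unique shortest path to each of its atoms, and any path to them through $x$ or $y$ has at least four bonds.

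An allowed network is *homogeneous*, with parameters $\ell$ and $n$, if:

- **(H1)** No bond is longer than $\ell$, and no ball of radius $\ell$ holds more than $n$ atoms.
- **(H2)** Atoms within $3\ell$ of each other are joined by a path of at most $n$ bonds.
- **(H3)** Every ball of radius $\ell$ holds a mobile atom.

These conditions exclude large voids, cracks and large frozen regions. By (H2) and (H3), any curve between two atoms can be followed, to within a distance $(n+1)\ell$, by a path of bonds of comparable length. To see this, pick an atom near each of a sequence of points spaced by $\ell$ along the curve.

Below, "bounded" and $O(\cdot)$ refer to constants that depend only on $g,\ell,n$, and on a radius $R$ where one is specified. Until Sec. III D, $L$ is assumed to exceed such a constant. This does not restrict the study of a localized event found in a small cell, since the event can be placed in one copy of the repeated sample.

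### B. decomposing one local event

We start with a version of the classical fact that nearest-neighbor interchanges connect labeled trees [12].

**Lemma 2.** *Consider the trees whose inner vertices are given atoms, with given coordinations, and whose leaves are given labeled bond ends. Any two of them are related by exchanges.*

*Proof.* For one atom there is nothing to prove. Otherwise the target tree has an atom $v$, of coordination $z$, that carries $z-1$ leaves. Suppose that in the current tree $v$ lacks one of these, and let $v,w,w',\dots$ be the path to it. At most $z-2$ of the desired leaves are attached to $v$, so $v$ has a neighbor $u$ that is neither one of them nor $w$. Exchanging $u$ and $w'$ across the bond $vw$ brings the missing leaf one step closer. Once $v$ has collected all $z-1$ leaves, we regard it as a single leaf and use induction. ∎

Applied directly to a tree inside a network, these exchanges would create small rings. We avoid this by borrowing mobile atoms from the surroundings, inserting them into all the endangered rings, and returning them afterwards. Sliding bonds along a path by repeated flips is also the device used in Refs. [7,8] to imitate a distant switch.

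**Lemma 3.** *Let $G$ and $G'$ be homogeneous, with the same positions and the same coordination at each atom. Suppose that the bonds in which they differ lie in a ball of radius $R$. Then a bounded number of exchanges, involving only atoms at bounded distance from the ball, lead from $G$ to $G'$ through allowed networks.*

*Proof.* *Choice of the region.* Join the ends of the changed bonds to one another by paths of bounded length, once in $G$ and once in $G'$. Let $W$ be the set of atoms on these paths. It is connected in both networks, because each path consists of changed bonds and of common stretches that start at ends of changed bonds.

Choose a spanning tree of $W$ in each network, and call the other bonds with an end in $W$ *loose*. The loose bonds leaving $W$ are the same in both networks. Those inside $W$ are equal in number, since the coordinations agree, and we pair them off arbitrarily. Let $M$ be $g$ times the number of loose bonds in $G$.

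Put $\rho=(n+2g+3)\ell$. By (H3), there are mobile atoms $a_1,\dots,a_M$ of $G$ at bounded distance from $W$, and at least $5\rho$ from $W$ and from each other.

*The skeleton.* For bookkeeping, split each $a_i$ into two vertices: an *anchor*, which keeps the bonds to $x_i,y_i$, and a *token*, which keeps the other two. Call the resulting graph the skeleton. We picture the token as a bead on a link $c_id_i$. Consider the condition:

> $(*)$ The skeleton has no ring shorter than $g$, and each anchor is at least $g$ steps from every token and every other anchor.

It implies that the network is allowed. A ring of the network is either a ring of the skeleton, or it passes at some $a_i$ between a bond of the token and a bond of the anchor. In the second case, following the ring from that anchor to the next such passage gives a skeleton path to a token or to another anchor. This path has at least $g$ bonds.

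Even with all tokens erased from their links, the skeleton has no ring shorter than $g$. Such a ring would contain exactly one link $c_id_i$, as these links are far apart. If it avoided anchor $i$, then $G$ would have a ring of length at most $g$ through $c_i,a_i,d_i$. If it contained anchor $i$, then $c_i$ would lie in the zone of $a_i$. Both are excluded. A token on a bond with both ends outside a zone is at least $g$ steps from the anchor of that zone, so $(*)$ holds initially.

*Loading.* Sliding a token $t$ past a neighboring vertex $v$,

$$u-t-v-w\ \longrightarrow\ u-v-t-w, \tag{1}$$

is one exchange. We move the tokens one at a time. Token $i$ first follows the path in the definition of mobility, until it is at distance $2\rho$ from $a_i$. It then follows a path of bonds along a curve that leads to $W$ and avoids the disjoint balls of radius $2\rho$ around the $a_j$. This second path stays farther than $\rho$ from every anchor, whereas $g$ skeleton steps from an anchor cover at most $2g\ell<\rho$. Hence $(*)$ holds throughout.

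In this way we place a chain of $g$ tokens on each loose bond. The same can be done in $G'$, which agrees with $G$ near the anchors. We give paired loose bonds identical chains.

*Rearrangement.* The two loaded networks differ only in a tree on $W$, whose leaves are the ends of the chains. Lemma 2 transforms one into the other. At every stage, a skeleton ring that meets $W$ must leave the tree, and so it runs through a whole chain of $g$ tokens. Other rings, and the surroundings of the anchors, do not change. Thus $(*)$ still holds.

Reversing the loading of $G'$ completes the sequence. The set $W$, the number $M$ and all the paths are bounded, and therefore so is the number of exchanges. ∎

### C. generating reference networks

To divide a large event into local ones, we need intermediate networks that remain homogeneous however often they are modified. We build them with a switching argument in the manner of Erdős and Sachs [13].

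**Lemma 4.** *Let $k$ atoms with coordinations $z_i\in\{3,4,5\}$ be given in cyclic order. Let $m\ge0$ be such that $\sum_i z_i-m$ is even and $k>(m+2)5^{2g+2}$. The atoms can be bonded so that:*

- *consecutive atoms are neighbors;*
- *$m$ atoms, the ports, lack exactly one bond, and the others lack none;*
- *all rings have at least $2g+2$ bonds, and ports are at least $2g$ steps apart.*

*Proof.* Join the atoms into one ring, choose $m$ ports at least $2g$ steps apart, and bond the ports to an auxiliary vertex. Consider all ways of adding bonds between atoms without exceeding any $z_i$ or forming a ring shorter than $2g+2$. Bonds to the auxiliary vertex are counted in both conditions. Take a choice with the most bonds.

The number of missing bond ends is even. If it is not zero, two of them sit on atoms $u$ and $v$, possibly equal. Fewer than $5^{2g+2}$ atoms lie within $2g+1$ steps of a given atom, if the auxiliary vertex is not used. Hence some atom $p$ is at least $2g+2$ steps from $u$, from $v$ and from every port.

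If $p$ lacks a bond, add $up$. Otherwise $p$ has an added bond $pq$, which we replace by $up$ and $vq$. A ring with just one new bond has length at least $2g+2$, by the choice of $p$. A ring with both contains either a path from $p$ to $v$ or a path from $p$ to $q$ other than $pq$, and is again long enough. In each case a bond has been gained, a contradiction. Removing the auxiliary vertex gives the result. ∎

We call such a cluster a *box*. Divide the cell into cubes of side $s$, and call two cubes adjacent if they touch. In a homogeneous network, a cube holds at least $k_0=\lfloor s/3\ell\rfloor^3$ four-fold atoms and at most $k_1=O(s^3)$ atoms in all. At most $m_0=O(s^2)$ bonds leave it. We can therefore fix a bounded $s>2(g+2)\ell$, dividing $L$, with

$$k_0/2>(m_0+54)\,5^{2g+2}. \tag{2}$$

Given $G$ and a set $U$ of cubes, a *boxed version* of $G$ is formed as follows.

- The atoms of each cube in $U$ are rebonded into a box.
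- Bonds with both ends outside $U$ are kept.
- A bond entering a cube of $U$ from outside $U$ keeps its outer end and is attached to a port of that cube.
- Adjacent cubes $Q,Q'$ of $U$ are joined by $\mu(Q,Q')$ bonds between ports, where $\mu$ is 1, 2, or the number of such bonds in $G$.

A cube has 26 neighbors, so it needs at most $m_0+52$ ports. By Eq. (2), the boxes exist whenever the number of bonds leaving each cube has the parity of its total coordination.

A *reference network* is one in which every cube is a box, every $\mu$ is 1 or 2, and each cube holds at least $k_0/2$ four-fold atoms and at most $4k_1$ atoms.

**Lemma 5.** *Boxed versions and reference networks are homogeneous, with bounded parameters. They remain so after one hop, or the removal of one bond, among consecutive atoms of a box.*

*Proof.* A ring that meets a box either lies inside it or runs between two of its ports. It therefore has at least $2g+2$ bonds. All other rings are rings of $G$, so the network is allowed. Take $6s$ as the new $\ell$. Then (H1) is clear.

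Boxes are connected, and cubes that were joined stay joined. Any path in $G$ thus becomes a path in the boxed version, with a bounded detour in each box it visits. This gives (H2). In a reference network (H2) holds because all adjacent boxes are joined.

For (H3), we find a mobile atom in every cube. In a box, Lemma 1 applies. In any other cube, take a mobile atom of $G$ within $\ell$ of the center. Its zone and its rings of length $g$ are unchanged, and its infinite path can be rerouted through the boxes.

Finally, the hop or removal leaves the box connected and lowers the bound $2g+2$ by at most one. The same arguments then apply. ∎

By Lemmas 3 and 5, *forming one box, or rebonding a bounded number of neighboring boxes, takes a bounded number of exchanges through allowed networks*. The bound does not deteriorate when the operation is repeated.

## III. GENERAL STRUCTURE OF EVENTS

### A. bond parity

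Let $P_j$ be the number of bonds that cross the $j$th face of the cell, modulo 2. Each oriented bond has a *shift* in $\mathbb Z^3$, which specifies the copy of the cell in which it ends. Then

$$\mathbf P=(P_1,P_2,P_3)=\sum_{\rm bonds}\text{shift}\pmod 2. \tag{3}$$

**Lemma 6.** *An exchange does not change $\mathbf P$. Moving an atom through face $j$ changes $P_j$ by the coordination of that atom.*

*Proof.* The bonds changed in an exchange form the closed quadrilateral $acbd$ in the repeated network, so their shifts sum to zero modulo 2. Moving an atom through a face changes the shift of each of its bonds by one unit. ∎

For defect-free networks, $\mathbf P$ is therefore independent of where the faces are drawn, and it is conserved by exchanges and by relaxation.

In diamond, four bonds cross each face of the cubic unit cell. Every WWW model grown from a stack of such cells thus has $\mathbf P=0$. The other values are realized by any defect-free reference network after switching $\mu$ between 1 and 2 along closed rows of cubes parallel to the axes. Nor does odd parity imply strain: a block of $q^3$ primitive cells of diamond has $q^2$ bonds through each face.

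### B. area per event

Let $G$ and $G'$ have the same positions and the same coordination at each atom. For a perfect event, we draw both networks on the initial positions, with $\ell$ large enough to accommodate the new bonds. Let $D$ be the set of bonds present in only one of the two networks. Every atom lies on an even number of them.

We define the *area* $A$ of the event as the least number of triangles, with sides at most $\ell$, whose sides cancel in pairs to leave exactly $D$. The corners may be any points of the cell, and flat triangles are permitted.

The limit on the sides matters only up to a constant. Suppose $T$ triangles with sides at most $k\ell<L/4$ leave $D$, with $k$ an integer. Cut each into $k^2$ similar triangles, and use $k-1$ flat triangles to restore each of the $|D|\le3T$ subdivided bonds. This gives

$$A\le(k^2+3k)\,T. \tag{4}$$

**Theorem 1.** *Let $G$ and $G'$ be homogeneous, with the same positions and coordinations.*

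*(a) If $\mathbf P(G)=\mathbf P(G')$, then $A=O(N)$. If $|D|<L/\ell$, the parities agree and $A=O(|D|^2)$.*

*(b) If the parities agree, $O(A)$ exchanges lead from $G$ to $G'$, through allowed networks with bounded bond lengths.*

*(c) Any sequence of exchanges from $G$ to $G'$ with no bond longer than $k\ell<L/4$ has at least $A/(2k^2+6k)$ steps.*

*Proof.* (a) We push $D$ onto a grid, as in the deformation argument of Federer and Fleming [14]. Take a cubic grid with mesh between $\ell/2$ and $\ell$. Replace each bond of $D$ by a short grid path between the grid points nearest to its ends. This takes $O(|D|)$ triangles of bounded size, and the segments from atoms to grid points cancel in pairs.

Counted modulo 2, the resulting grid edges meet each grid point and cross each face an even number of times. Since the three crossing parities determine the mod-2 homology class on a torus, these edges bound a set of grid squares. By (H3) the grid has only $O(N)$ squares, and Eq. (4) gives $A=O(N)$.

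If $|D|<L/\ell$, then $D$ splits into closed polygons too short to wind around the cell, so the parities agree. Shrink a polygon with $j$ sides to one of its corners in $j$ equal steps. At each step, each side sweeps out two triangles of bounded size. Summing $2j^2$ over the polygons gives $A=O(|D|^2)$.

(b) Take $A$ triangles that leave $D$, and let $U$ be the set of at most $3A$ cubes containing their corners. Both ends of every changed bond lie in $U$. Starting from $G$, box these cubes one at a time. Then, for each adjacent pair in $U$, replace $\mu$ by whichever of 1 and 2 has the same parity. Doing the same in $G'$ gives numbers $\mu'$.

Now replace each corner of a triangle by its cube, and discard sides within a cube. A triangle becomes a triple of mutually adjacent cubes, or else contributes nothing modulo 2. Thus $\mu-\mu'$ is, modulo 2, the sum of the sides of at most $A$ triples. For each triple in turn, switch $\mu$ between 1 and 2 on its three sides. This preserves the parity of the number of bonds leaving each cube, so the three boxes can be rebonded accordingly.

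The two networks now have the same $\mu$, the same bonds outside $U$, and the same outer ends of the bonds entering each box. We make the boxes identical one at a time. Altogether there are $O(A)$ operations, each of which takes a bounded number of exchanges within a region of bounded size.

(c) The four bonds changed by an exchange are left by the two triangles $abc$ and $abd$. All their sides are bonds, before or after the exchange. A sequence of $S$ exchanges therefore provides $T=2S$ triangles in Eq. (4). ∎

The quadratic bound in (a) is attained. In a reference network, switch $\mu$ around a planar square with side $js<L/2$. Only $O(j)$ bonds change. Projected onto the plane of the square, however, the triangles must cover its inside or its outside, apart from a margin of bounded width. For large $j$, this requires of order $j^2$ of them.

The label of a perfect event in Ref. [1] lists the loop of changed bonds. Theorem 1 shows that the number of elementary steps is set by the area of that loop rather than by its length.

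### C. Topological classification

We now allow positions and coordinations to differ. A *route* is a sequence of elementary events and continuous displacements along which the network stays allowed, coordinations stay between 3 and 5, and bond lengths and local density stay bounded.

**Theorem 2.** *Let $G$ and $G'$ be homogeneous networks on the same labeled atoms in the same cell.*

*(a) If both are defect-free, a route with exchanges alone joins them if and only if $\mathbf P(G)=\mathbf P(G')$.*

*(b) If defects are present and every atom has the same coordination in both, a route with exchanges alone joins them.*

*(c) If defects are present and the numbers of 3-fold and of 5-fold atoms agree, a route with exchanges and hops joins them.*

*(d) In all cases, a route with exchanges, hops and breaks joins them.*

*If the positions agree and the changed bonds lie in a ball of radius $R$, the route can be chosen with a bounded number of steps, all at bounded distance from the ball.*

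*Proof.* Necessity in (a) is Lemma 6. For the rest, convert both networks into reference networks, as in Theorem 1(b) with $U$ the whole cell. Three operations on reference networks are available.

- *Transport.* Displace an atom into a cube sharing a face with its own, keeping its bonds. Condition (H3) survives, since a ball of radius $6s$ contains several whole cubes, and so do (H1) and (H2). Lemma 3 then lets us rebond both cubes as boxes with their new contents. If the atom has odd coordination, we switch $\mu$ between the two cubes to satisfy the parity condition. Only exchanges are used.
- *Hop.* Given two atoms of a cube whose coordinations differ by one, rebond the box so that they are consecutive. Perform the hop, and rebond again. The two coordinations are interchanged.
- *Break.* In the same way, lower by one the coordinations of any two atoms of a cube that are at least 4-fold.

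We first reduce (d) to (c). Break one bond between 4-fold atoms in each network, so that both have defects. Remove each 5-fold atom by a break with a 4-fold atom of its cube. This leaves the number of 4-fold atoms in the cube unchanged. Both networks now have an even number of 3-fold atoms.

In the network with fewer of them, take 4-fold atoms two at a time from cubes where they are more numerous than in the other network. Bring each pair together, apply a break, and return the atoms. We continue until the totals agree.

Next, for each coordination, transport surplus atoms one at a time until every cube has the same count in both networks. Apart from the atom in transit, each count stays between its initial and final values.

The assignments of cubes and coordinations to atoms now differ by a permutation of the labels, which we write as a product of transpositions. Two atoms of equal coordination are transposed by transport, and in (a) and (b) no other transposition is needed. If the coordinations differ by one, we bring the atoms together, apply a hop, and transport each to the former cube of the other. A 3-fold and a 5-fold atom are transposed by three such transpositions, using a 4-fold atom as intermediary.

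Throughout, each cube keeps at least $k_0-4$ four-fold atoms and at most $3k_1+2$ atoms, within the limits for reference networks.

If there is a defect, transporting it once around the cell changes one component of $\mathbf P$, by Lemma 6. We use this to equalize the parities, which in (a) are equal already. Finally, we move the atoms within their cubes until the positions agree, and apply Theorem 1(b) to the two reference networks.

For the last statement, choose the cubes so that one contains the ball, and box only that cube. The same bonds leave it in both networks, so its total coordination has the same parity in both. The breaks and hops above can then be carried out inside this box, until the coordinations agree. Lemma 3 completes the route. ∎

Table I summarizes the result.

**TABLE I.** Elementary events that generate each class of events of Ref. [2].

| class | generators | obstruction |
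|---|---|---|
| perfect, defect-free network | *abacbd* | $\mathbf P$ (eight values) |
| perfect, defects present | *abacbd* | none |
| conserved | *abacbd*, *abc* | none |
| creation/annihilation | *abacbd*, *abc*, *ab* | none |

### D. cells of arbitrary size

The constants above are large, so Theorem 2(a) does not compare two unrelated samples of the size usually simulated. For $g=4$, we can remove the condition on $L$ by dropping the bound on bond lengths. Bonds now carry arbitrary shifts, each exchange is made in all copies of the cell, and the ring rule applies to the repeated network. The cell may have any shape.

In place of homogeneity, we assume three conditions that can be checked by searching the bond list.

- **(S1)** No ring has fewer than five bonds, counting those that wind around the cell.
- **(S2)** One copy of each atom can be chosen so that these copies form a connected cluster, bonded to its translate by each of the three cell vectors.
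- **(S3)** For every atom and every naming $x,y,c,d$ of its neighbors, removing the nine-atom zone $Z$ from every cell leaves $c$ connected to its translates by the three cell vectors.

The cubic 1000-atom cell of diamond is an example. For (S3), follow the zigzag chain from $c$ halfway across the cell, and move parallel to the axes from there.

**Theorem 3.** *Two defect-free networks on the same $N$ atoms, both satisfying (S1)–(S3), are joined by exchanges through networks with no ring shorter than four if and only if they have the same $\mathbf P$.*

*Proof.* Only sufficiency remains to be shown. Choose a spanning tree of the cluster in (S2). Its bonds have zero shift. The other $r=N+1$ bonds have shifts $\alpha_1,\dots,\alpha_r$, of which the first three can be taken to be the unit vectors, and $\mathbf P=\sum_i\alpha_i$ modulo 2.

*Step 1: any one shift can be made arbitrarily large, with the others fixed.* Slide the token of an atom $a$ around a closed path of the bond list that starts at $c$ and avoids $Z$. By (S1), condition $(*)$ holds with this single anchor, so no short ring appears. If the path has total shift $\nu$, the only net effect is to add $\nu$ to the shifts of $ac$ and $ad$.

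The available $\nu$ form a subgroup of $\mathbb Z^3$ that does not depend on the bonds of $a$. Suppose that all these subgroups have rank three, as they do initially by (S3). For fixed $a$ and $c$, the three choices of $d$ then share a vector $\nu\ne0$. Making the three trips $j$ times each adds $3j\nu$ to $ac$ and $j\nu$ to the other bonds of $a$. Choosing another copy of $a$ subtracts $j\nu$ from all four, so that only $ac$ changes, by $2j\nu$.

The rank of each subgroup is certified by the determinant of the shifts of three closed paths. This determinant is a polynomial in $j$ that is nonzero at $j=0$. For all large $j$, every rank therefore remains three, and the step can be repeated.

*Step 2: networks with the same sparse list are joined.* Call a list of shifts *sparse* if it obeys no integer relation $\sum_i k_i\alpha_i=0$ with $0<\sum_i|k_i|\le3$. A ring of at most three bonds would give such a relation, with $k_i$ the net number of traversals of bond $i$. Indeed, if all $k_i$ vanished, every bond, including those of the tree, would be traversed equally often in both directions, and so short a path would merely retrace one bond.

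Every network with a sparse list is therefore allowed. Lemma 2, with the ends of the $r$ bonds as leaves, joins any two networks having the same sparse list.

*Step 3: changing the list.* For distinct $i,j,k$ and any choice of signs, consider

$$(\alpha_j,\alpha_k)\ \longrightarrow\ (\alpha_j\pm\alpha_i,\ \alpha_k\pm\alpha_i). \tag{5}$$

If both lists are sparse, their networks are joined. To see this, arrange the tree so that some atom $v$ has one tree bond, the initial end of bond $i$, and one end each of bonds $j$ and $k$. Now describe the same network with bond $i$ replacing the tree bond of $v$, and choose the copy of $v$ for which bond $i$ has zero shift. The former tree bond, suitably oriented, acquires the shift $\alpha_i$. Bonds $j$ and $k$ change as in Eq. (5), with signs set by which of their ends are at $v$.

*Step 4: joining the two lists.* Let $|\cdot|$ be the largest absolute value of a component. A list that starts with the unit vectors is sparse if

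$$|\alpha_{k+1}|>2|\alpha_k|\qquad(k\ge3), \tag{6}$$

because the last term of a relation would outweigh the others. By Step 1, we arrange this up to entry $r-1$ for the lists $\alpha$ and $\alpha'$ of the two networks. Choose $\gamma_4,\dots,\gamma_{r-1}$, with $|\gamma_4|$ larger than the norms of all these entries and with $|\gamma_{k+1}|>3|\gamma_k|$.

Plan a sequence of unit steps that takes $\alpha_{r-1}$ to $\gamma_{r-1}$ without decreasing its norm, then $\alpha_{r-2}$ to $\gamma_{r-2}$, and so on. Do the same for $\alpha'$. Each step is of the form (5), with $i\le3$ and an accompanying unit step of the last entry. Before carrying out the plan, use Step 1 to make $\alpha_r$ and $\alpha_r'$ so large that their norms stay above $3|\gamma_{r-1}|$. Then Eq. (6) holds throughout.

The lists now differ only in the last entry, and by an even vector, since the parities agree. Two operations (5) move that entry by two units along an axis, while entry $r-1$ moves by one unit and returns. Such double steps connect all points of a given parity with norm above $3|\gamma_{r-1}|$, without leaving that set. Equation (6) continues to hold at the intermediate lists, so the two networks are joined. ∎

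## IV. CONCLUSIONS

We have classified the bond rearrangements of homogeneous networks without reference to an interaction potential. We find that: (1) The diversity reported in Refs. [2,4,5] requires no further elementary mechanism. Exchanges generate the local perfect events, exchanges and hops the conserved ones, and the addition of breaks gives all the rest. (2) The WWW move is not ergodic on defect-free periodic networks. There are exactly eight classes, and the usual start from cubic diamond reaches only one of them. (3) Coordination defects remove this obstruction, since carrying one around the cell changes the parity. (4) With bond lengths bounded, the number of exchanges in a perfect event is proportional to its area, up to constant factors.

These results bear on the model of Fedders and Branz [15], in which relaxation often requires several atoms to move at once. Neither the coordination rule nor the ring rule ever forces more than four atoms to change their bonds in one step. Any need for larger cooperative steps must come from the energy.

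Our routes pass through strained networks that need not be local minima, and their bonds, though bounded, may be far longer than physical ones. They do not show that a simulated event follows such a route, or that it has the same barrier. The comparison of whole samples in small cells with $g=5$ also remains open. The parity itself takes one pass through a bond list to compute, and it would be useful to learn whether the eight classes differ measurably in their properties at the sizes now simulated.
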